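\documentclass{elsart}
\usepackage{amsmath,amssymb}

\def\ee{{\rm e}}
\def\E{{\cal E}}
\def\dbar{\bar\partial}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}
\begin{frontmatter}
\title{A bound on the gamma ray yield from subcritical vacuum pair production with high power lasers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the probability that a subcritical laser field in vacuum leaves behind pairs or photons with total energy above a given threshold. The field is treated exactly and may have any spatial structure, provided that its time dependence is analytic in a narrow strip. In quantum electrodynamics regularized by a box and a momentum cutoff, we prove that the probability of releasing the rest energy of a pair carries the full Schwinger exponent at every order in the fine structure constant. This exponent is optimal, and the prefactor is explicit. The annihilation of transient pairs has been estimated to give 0.6 gamma ray coincidences per shot at the Astra Gemini laser. At the same order in the coupling, and with the cutoff at the Planck mass, we find fewer than $10^{-4200}$.
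\end{abstract}

\begin{keyword}
quantum electrodynamics\sep pair production\sep gamma ray emission\sep high intensity lasers.
\end{keyword}
\end{frontmatter}

\section{Introduction}
Petawatt lasers produce electric fields $\E$ of about $10^{-4}$ times the Schwinger field $\E_c=m^2/e=1.32\times10^{18}$ V/m (we set $\hbar=c=1$). The production of real electron-positron pairs is then suppressed by $\exp(-\pi\E_c/\E)$ \cite{schwinger}, and an experiment needs a signal that escapes this factor. Gregori {\it et al.} \cite{gregori}, building on Ref.~\cite{blaschke06}, proposed such a signal. The quantum Vlasov equation gives a large density of transient pairs while the field is on, and their annihilation was estimated to produce a measurable number of coincident gamma rays.

In this paper we replace that estimate by a bound derived from the Hamiltonian of regularized quantum electrodynamics (QED). The bound includes every emission channel, holds at every order in the fine structure constant $\alpha$, and allows for focusing and magnetic fields. It shows that final states with total energy $2m$ or more are suppressed by the Schwinger exponent whether or not they contain a real pair. We first treat the Dirac equation in a general subcritical field. We then couple it to the quantized radiation field and obtain the main result, Eqs.~(\ref{main}) and (\ref{yield}). Finally we evaluate it for the Astra Gemini and Vulcan lasers.

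\section{Subcritical pair production and radiation}
For a homogeneous pulse of amplitude $\E_0$, Ref.~\cite{gregori} finds an exponentially small residual pair density and a transient density $n_{av}\sim(e\E_0)^2/24\pi^2m$. The gamma ray yield is obtained by combining $n_{av}$ with the Thomson cross section, so it is of order $\alpha^2$ at fixed $e\E_0$. The authors point out that this step is not self-consistent.

The transient pair number is now known to depend on the basis used to define it \cite{dabrowski}. Ilderton \cite{ilderton} showed that it counts the pairs that a sudden switch-off would leave, and noted that its use has led to overestimates. These results do not determine what is radiated during the pulse. One-photon emission has been studied in kinetic theory \cite{blaschke11} and at order $\alpha$ in the Furry picture \cite{otto,aleksandrov19,adorno}. Aleksandrov, Perelygin and Chubukov \cite{aleksandrov26} have expressed the photon number through order $\alpha^2$ in terms of the exact Dirac propagators, which are not known for focused beams. Pair production exponents are known semiclassically for particular fields \cite{brezin,dunne}, and to all orders in $\alpha$ for a weak constant field \cite{affleck}.

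On the mathematical side, exponential adiabatic theorems \cite{joye,nenciu,martinez} bound transitions across a spectral gap. Martinez's estimate of the rate \cite{martinez} is the closest precedent for Section 3. Photons fill the gap, and the adiabatic theorem of Ref.~\cite{avron} for a system coupled to radiation gives no exponential estimate. We know of no earlier exponential bound on the hard photon yield of a general laser field.

We work in a periodic box of side $L$ and keep the electron and photon modes with momenta up to $p_{max}$. The one-particle Dirac space then has a finite dimension $d$. The laser is described in the temporal gauge by ${\bf a}=e{\bf A}_{ext}$, and the Dirac Hamiltonian, projected on this space, is
\begin{equation}
h=\boldsymbol\alpha\cdot({\bf p}-{\bf a}(t,{\bf x}))+\beta m .
\end{equation}
Neutral states have $d/2$ filled levels. Writing $\hat h=\psi^\dagger h\psi$, and similarly for other one-particle operators, the full Hamiltonian is
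\begin{equation}
H=\hat h+H_\gamma+V,\qquad V=\sum_{j\ge1}g^jV_j .
\end{equation}
Here $H_\gamma\ge0$ is the energy of the free transverse photons and $g$ is their coupling, with physical value $e$. Expanding in $g$ at fixed $\bf a$ gives the Furry picture. The term $V_1$ contains the coupling of the current to the photons, and $V_2$ contains the Coulomb interaction. The $V_j$ also contain any counterterms, which may depend on $\bf a$.

We require that $V_j$ be at most quartic in the fermion fields and change the photon number by at most $j$. Amplitudes from the vacuum through order $g^n$ then involve at most $n$ photons. We fix $n$ and discard the states with more photons and the terms with $j>n$, so that all operators are finite matrices. An operator $Y$ of this type can be written as $\sum_iF_i\otimes Z_i$, where $Z_i$ acts on the photons and $F_i$ is a product of at most two factors $\psi^\dagger(u)\psi(u')$ with normalized modes $u,u'$. We denote by $|Y|$ the infimum of $\sum_i\|Z_i\|$ over these representations.

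The field acts during $|t|<T$. We extend $\bf a$ and the $V_j$ smoothly to complex times $t+i\sigma$ with $0\le\sigma\le\tau$, where $1/m\le\tau\le T$. The operator $\dbar=i\partial_t-\partial_\sigma$ vanishes on analytic functions. We make four assumptions, uniformly in this strip and in $\bf x$.
\begin{itemize}
\item[(i)] In each of the regions $t\le-T$ and $t\ge T$, $\bf a$ is a real constant vector and the $V_j$ are constant.
\item[(ii)] $|\partial_t{\bf a}|\le e\E$, $|\partial_\sigma{\bf a}|\le e\E$ and $|{\rm Im}\,{\bf a}|\le b(\sigma)$.
\item[(iii)] There is a smooth function $\kappa(\sigma)>0$ with $\kappa^2+|\kappa'|\le m^2-b^2-e\E$.
\item[(iv)] For some $v\ge1$ we have $|V_j|\le mv^j$, $|\dbar V_j|\le\theta m^2v^j$ and $\|\dbar h\|\le\theta m^2$, where $\theta\le\ee^{-K_0}/C$.
\end{itemize}
The constants are defined by
\begin{equation}
K(\sigma)=2\int_\sigma^\tau\kappa\,ds,\quad K_0=K(0),\quad
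q=\frac{2\sup\|h\|}{\min\kappa},\quad C=16\,qd\,m^2\tau T .
\end{equation}
Assumption (ii) restricts only the electric field, and (iii) says that it is subcritical. Assumption (iv) asks for analyticity in time, up to a small defect that lets the field be switched on and off. We verify them for laser pulses in Section 5.

\section{Solution of the Dirac equation for general fields}
We construct a Dirac sea that follows the field with exponential accuracy. At fixed $t$, consider the Dirac equation along the imaginary direction,
\begin{equation}
x'=hx ,\label{vert}
\end{equation}
where the prime denotes $\partial_\sigma$. Write $h=R+iI$ with $R$ and $I$ Hermitian. By (ii), $\|I\|\le b$, $\|R'\|\le e\E$ and $\|\dot R\|\le e\E$. Since $R-\beta m$ anticommutes with $\beta$, we have $R^2\ge m^2$ for any magnetic field. This remains true as $R-\beta m$ is scaled to zero, so $R$ has $d/2$ eigenvalues of each sign.

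The growth rate of a nonzero solution is $y=(\ln\|x\|)'=\langle x,Rx\rangle/\|x\|^2$. Expanding $\|x'-Rx\|^2=\|Ix\|^2$ gives
\begin{equation}
\langle x,Rx\rangle'=\|x'\|^2+\|Rx\|^2-\|Ix\|^2+\langle x,R'x\rangle .
\end{equation}
Since $\|x'\|\ge|y|\,\|x\|$, it follows that
\begin{equation}
y'\ge m^2-b^2-e\E-y^2\ge\kappa^2+|\kappa'|-y^2 .\label{ric}
\end{equation}
This is a convexity argument of the Agmon--Nirenberg type \cite{agmon}. For constant $h$ it corresponds to the known stability of spectral gaps under non-Hermitian perturbations \cite{cuenin}. Equation (\ref{ric}) implies $(y\mp\kappa)'\ge-(y\pm\kappa)(y\mp\kappa)$. An integrating factor then shows that $y\ge\kappa$ persists as $\sigma$ increases, and $y\le-\kappa$ persists as $\sigma$ decreases.

Let $X_-(t,\sigma)$ be the space of values of those solutions which at $\sigma=\tau$ lie in the negative spectral subspace of $R$. They have $y(\tau)\le-m$, and hence $y\le-\kappa$ throughout. The orthogonal complement $X_-^\perp$ is transported by the adjoint equation $\phi'=-h^\dagger\phi$, and at $\sigma=\tau$ it is the positive spectral subspace. The same argument with $-R$ in place of $R$ gives $\langle\phi,R\phi\rangle\ge\kappa\|\phi\|^2$ on $X_-^\perp$, so these solutions also decay at least at the rate $\kappa$. Finally, let $X_+$ be obtained by transporting $X_-^\perp(t,0)$ upwards with Eq.~(\ref{vert}). We have shown that
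\begin{equation}
\pm(\ln\|x\|)'=\pm\langle x,Rx\rangle/\|x\|^2\ge\kappa\qquad\mbox{on }X_\pm .\label{dich}
\end{equation}
The spaces $X_\pm$ are therefore complementary, and they are orthogonal at $\sigma=0$.

Next we let $t$ vary. Let $P_\sigma(t)$ be the orthogonal projection on $X_-(t,\sigma)$. Differentiating $[R,P_\tau]=0$ at $\sigma=\tau$ gives
\[
(1-P_\tau)\dot P_\tau P_\tau=-\int_0^\infty ds\,\ee^{-sR}(1-P_\tau)\dot RP_\tau\ee^{sR}.
\]
Thus $\|\dot P_\tau\|\le e\E/2m$, and by (iii)
\begin{equation}
\|\dot P_\tau-I\|\le\frac{m^2-b^2}{2m}+b\le m\qquad(\sigma=\tau).\label{top}
\end{equation}
The real and imaginary directions are related by
\begin{equation}
[\partial_\sigma-h,\;i\partial_t-h]=\dbar h ,\label{flat}
\end{equation}
which also holds with $\hat h$ or $H$ in place of $h$.

Take solutions $x(t,\sigma)\in X_-$ of Eq.~(\ref{vert}) with $\dot x=\dot P_\tau x$ at $\sigma=\tau$, and a solution $\phi\in X_-^\perp$ of the adjoint equation. Normalize both at $\sigma=0$ at the time considered. By Eq.~(\ref{flat}), the $\sigma$ derivative of $\langle\phi,(i\partial_t-h)x\rangle$ is $\langle\phi,(\dbar h)x\rangle$, whose modulus is at most $\theta m^2$. At $\sigma=\tau$ the matrix element equals $i\langle\phi,(\dot P_\tau-I)x\rangle$. Both vectors have decayed by at least $\ee^{-K_0/2}$, so its modulus is at most $m\ee^{-K_0}$. At $\sigma=0$ it is a general off-diagonal element of $i\dot P_0-[h,P_0]$, an anti-Hermitian operator whose diagonal blocks vanish. Hence
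\begin{equation}
\|i\dot P_0-[h,P_0]\|\le m\ee^{-K_0}+\theta m^2\tau\le2m\,\ee^{-K_0}.
\end{equation}
The real time evolution is unitary, so the projection on the evolved Dirac sea stays within $4mT\ee^{-K_0}$ of $P_0(t)$. At $t=\pm T$, $P_0$ projects on the free sea. The residual occupation of any electron mode therefore satisfies
\begin{equation}
f_{\bf k}\le16\,m^2T^2\,\ee^{-2K_0}.\label{resid}
\end{equation}
This bound uses only $\theta m\tau\le\ee^{-K_0}$ from (iv), and it is independent of the box and of the cutoff.

The exponent that will govern radiation with total energy above $W$ is
\begin{equation}
S(W)=2\int_0^\tau\min\{W,2\kappa(\sigma)\}\,d\sigma ,\qquad S(W)\le S(2m)=2K_0 .\label{S}
\end{equation}
To evaluate it, let $\epsilon=\E/\E_c\le10^{-2}$. We may always take $b=e\E\sigma$. We choose
\begin{equation}
\kappa^2=m^2(1-\epsilon-\epsilon^{3/4})-(e\E\sigma)^2 ,\label{kappa}
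\end{equation}
and fix $\tau<m/e\E$ by $\kappa(\tau)=m\epsilon^{1/4}$. Then $|\kappa'|\le m^2\epsilon^{3/4}$, so (iii) holds. Integrating $4\kappa$ up to its zero gives $\pi(1-\epsilon-\epsilon^{3/4})/\epsilon$. The interval beyond $\tau$ is shorter than $\kappa(\tau)^2/me\E$ and contributes at most $4\epsilon^{-1/4}$. Thus $2K_0\ge\pi/\epsilon-9\epsilon^{-1/4}$. Replacing $\kappa$ in Eq.~(\ref{S}) by the larger function $[m^2-(e\E\sigma)^2]^{1/2}$, integrated up to $m/e\E$, therefore raises $S(W)$ by at most $9\epsilon^{-1/4}$. This gives
\begin{equation}
S(2mw)\ge\frac2\epsilon\left[\arcsin w+w\sqrt{1-w^2}\right]-9\epsilon^{-1/4},\qquad0\le w\le1 .\label{Sw}
\end{equation}

The leading term $\pi/\epsilon$ at $w=1$ cannot be improved. For the homogeneous pulse $a=(e\E_0/\nu)\tanh\nu t$, the exact residual occupation at zero canonical momentum is \cite{narozhny}
\begin{equation}
f_0=\frac{\sinh^2(\pi e\E_0/\nu^2)}{\sinh^2(\pi e\E_0\sqrt{1+\gamma^2}/\nu^2)},\qquad\gamma=\frac{m\nu}{e\E_0}.\label{sauter}
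\end{equation}
For small $\gamma$, (ii) holds with $\E=\E_0/\cos^2\gamma$. Cutting off the tails when $\nu|t|$ is a large multiple of $1/\epsilon$ ensures (i) and (iv) and changes $f_0$ negligibly. As $\epsilon\to0$, $-\epsilon\ln f_0$ tends to $2\pi/[(1+\sqrt{1+\gamma^2})\cos^2\gamma]$, which is arbitrarily close to $\pi$ for small $\gamma$.

\section{Observable gamma rays from pair production}
We define the signal without counting particles inside the field. Let $E_\pm$ be the energy of the free sea at $t=\pm T$, and let $H_\pm=H(\pm T)-E_\pm$. Choose a threshold $W>0$ and a number $\delta>0$ such that, at $g=0$, the levels of $H_+$ are at least $\delta$ away from $W$ and the first excited level of $H_-$ is at least $2\delta$. Let $\Theta_{vac}$ project on the interacting vacuum of $H_-$, and let $\Theta_W$ project on the levels of $H_+$ that lie above $W$ at $g=0$. With $U$ the real time evolution, we set
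\begin{equation}
{\cal A}(g)=\Theta_WU(T,-T)\Theta_{vac}=\sum_jg^j{\cal A}_j,\qquad
{\cal P}_n(W)=\Big\|\sum_{j\le n}e^j{\cal A}_j\Big\|^2 .
\end{equation}
Thus ${\cal P}_n(W)$ is the probability of releasing more than the energy $W$ in any form, computed from the amplitude through order $n$. Two-photon annihilation first appears at $n=2$.

We will bound ${\cal A}(g)$ on a small complex disc and then apply Cauchy's inequality. Put
\begin{equation}
B=qdm,\quad\zeta=2\theta mB\tau,\quad\eta=\min\{m/C,\delta/2\},\quad M=2q^2vm/\eta ,\label{const}
\end{equation}
and let $|g|\le1/M$. Since $q\ge2$, $d\ge4$ and $1/m\le\tau\le T$, we have
\begin{equation}
BT\ge8,\quad\eta\tau\le\eta T\le\frac1{128},\quad4\eta B\tau\le\frac1{4T},\quad\zeta\le\frac{\ee^{-K_0}}{8T}.\label{small}
\end{equation}

Our reference state is the Slater determinant $\Omega(t,\sigma)$ that fills $X_-$ and obeys $\Omega'=\hat h\Omega$. Define $\xi=(i\partial_t-\hat h)\Omega$. At $\sigma=0$ we normalize $\Omega$ and choose its time dependent phase so that $\langle\Omega,\xi\rangle=0$.

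It is convenient to use the one-particle scalar product that agrees with the usual one on each of $X_\pm$ but makes them orthogonal. For unit vectors $x_\pm\in X_\pm$ with $|\langle x_+,x_-\rangle|=\cos\vartheta$, Eq.~(\ref{dich}) gives
\[
2\kappa\le{\rm Tr}\,R\,(|x_+\rangle\langle x_+|-|x_-\rangle\langle x_-|)\le2\|R\|\sin\vartheta .
\]
For the smallest such angle, the two squared norms have a ratio between $1-\cos\vartheta$ and $1+\cos\vartheta$. One-particle operator norms thus change by at most the factor $(1+\cos\vartheta)/\sin\vartheta\le q$. Let $\|\cdot\|_\sigma$ be the many-body norm induced by the new scalar product, divided by $\|\Omega(t,\sigma)\|$. At $\sigma=0$ it is the physical norm. Each factor $\psi^\dagger(u)\psi(u')$ is the second quantization of a rank one operator and has norm at most $q$. Consequently $\|\hat k\|_\sigma\le qd\|k\|$ for any one-particle operator $k$, and $\|Y\|_\sigma\le q^2|Y|$. Assumption (iv) now gives
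\begin{equation}
\|V\|_\sigma\le\eta,\qquad\tau\|\dbar\hat h\|_\sigma\le\zeta,\qquad\tau\|\dbar H\|_\sigma\le\zeta .
\end{equation}

Let $\Pi$ be the projection on the states $\Omega\otimes(\mbox{photons})$ that is orthogonal in the new scalar product, and let $Q=1-\Pi$. For $s\le\sigma$, let $G(s,\sigma)$ solve $\partial_sG=HG$ with $G(\sigma,\sigma)=1$. Let $G_Q$ be the same evolution with $V$ replaced by $QVQ$, restricted to the range of $Q$. As maps from $\|\cdot\|_\sigma$ to $\|\cdot\|_s$, they obey
\begin{equation}
\|G(s,\sigma)\|\le\ee^{\eta(\sigma-s)},\qquad\|G_Q(s,\sigma)\|\le2\,\ee^{K(\sigma)-K(s)}.\label{G}
\end{equation}
To see this, first set $V=0$. The evolution then preserves the ranges of $\Pi$ and $Q$. By Eq.~(\ref{dich}), its one-particle singular values are at least $\exp\int_s^\sigma\kappa$ on $X_-$ and at most $\exp(-\int_s^\sigma\kappa)$ on $X_+$. The fermionic singular values are products of $d/2$ of these. The product over $X_-$ is $\|\Omega(s)\|/\|\Omega(\sigma)\|$, which our normalization removes. Each pair replaces a factor from $X_-$ by one from $X_+$, and so reduces the product by at least $\ee^{K(\sigma)-K(s)}$. The photon factor is a contraction. Restoring $V$ by the Dyson series gives Eq.~(\ref{G}).

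The same estimates control $\xi$, which satisfies $\xi'=\hat h\xi+(\dbar\hat h)\Omega$ by Eq.~(\ref{flat}). At $\sigma=0$ we have $\Pi\xi=0$. At $\sigma=\tau$ both $\hat R\Omega$ and $\dot\Omega-\psi^\dagger\dot P_\tau\psi\,\Omega$ are multiples of $\Omega$. There $Q\xi=iQ\psi^\dagger(\dot P_\tau-I)\psi\,\Omega$, which has norm at most $B$ by Eq.~(\ref{top}). We integrate $\Pi\xi$ upwards, its fermionic evolution being isometric, and $Q\xi$ downwards. The result is
\begin{equation}
\|\Pi\xi\|_\sigma\le\zeta,\qquad\|Q\xi\|_\sigma\le B+\zeta .\label{xi}
\end{equation}

Pairs present at height $\sigma$ either annihilate at some lower height $s$ or survive to the real axis. This is expressed by an identity of the Feshbach type \cite{feshbach}, which follows on differentiating $G(0,s)G_Q(s,\sigma)Q$ with respect to $s$:
\begin{equation}
G(0,\sigma)=G(0,\sigma)\Pi-\int_0^\sigma ds\,G(0,s)\,\Pi V\,G_Q(s,\sigma)Q+G_Q(0,\sigma)Q .\label{fesh}
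\end{equation}
We apply it to superpositions of states prepared at different heights. Let $\Xi(d\sigma)$ be a vector valued measure, consisting of an integrable density and an atom at $\tau$, and define
\begin{equation}
J\Xi=\int G(0,\sigma)\,\Xi(d\sigma),\qquad\tn{\Xi}=\int\ee^{K(\sigma)}\|\Xi(d\sigma)\|_\sigma .
\end{equation}
For a measure $\varphi$ with values in the photon space, put $\tn\varphi=\tn{\Omega\otimes\varphi}$. This norm does not depend on $t$. The first two terms of Eq.~(\ref{fesh}) have the form of $G$ acting on the range of $\Pi$, and so define such a measure $\rho[\Xi]$, linear in $\Xi$. The third term is a remainder $r[\Xi]$. Using Eq.~(\ref{G}), we obtain
\begin{gather}
J\Xi=J(\Omega\otimes\rho[\Xi])+r[\Xi],\nonumber\\
\tn{\rho[\Xi]}\le\tn{\Pi\Xi}+2\eta\tau\tn{Q\Xi},\qquad\|r[\Xi]\|\le2\ee^{-K_0}\tn{Q\Xi}.\label{red}
\end{gather}

We can now solve the real time problem up to an exponentially small error, with the ansatz $\Psi(t)=J(\Omega\otimes\varphi(t))$. Equation (\ref{flat}) lets us move $i\partial_t-H$ through $G(0,\sigma)$ at the cost of the term $-\int_0^\sigma ds\,G(0,s)(\dbar H)G(s,\sigma)$, whose norm is at most $2\zeta$. Therefore
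\begin{gather}
(i\partial_t-H)\Psi=J\big(\Omega\otimes(i\partial_t-H_\gamma)\varphi\big)+J\Xi_\varphi+r_1,\nonumber\\
\Xi_\varphi=\xi\otimes\varphi-V(\Omega\otimes\varphi),\qquad\|r_1\|\le2\zeta\tn\varphi .\label{dpsi}
\end{gather}
By Eqs.~(\ref{small}) and (\ref{xi}), $\tn{\Pi\Xi_\varphi}\le(\zeta+\eta)\tn\varphi$ and $\tn{Q\Xi_\varphi}\le2B\tn\varphi$. We let $\varphi$ solve the linear equation
\begin{equation}
i\partial_t\varphi=H_\gamma\varphi-\rho[\Xi_\varphi].\label{phi}
\end{equation}
The term $H_\gamma$ generates an isometry of $\tn\cdot$. The last term has norm at most $(\zeta+\eta+4\eta B\tau)\tn\varphi\le\tn\varphi/2T$. Hence $\tn\varphi$ grows by at most a factor $\ee$ between $-T$ and $T$. Only the remainders $r[\Xi_\varphi]$ and $r_1$ are left in Eq.~(\ref{dpsi}), so that
\begin{equation}
\|(i\partial_t-H)\Psi\|\le5B\,\ee^{-K_0}\tn\varphi .\label{err}
\end{equation}

To match the initial and final states we need bounds on the projections at complex $g$. On the line $\lambda=W+iu$ the free resolvent has norm at most $(\delta^2+u^2)^{-1/2}$. Since $\eta\le\delta/2$, the resolvent of $H_+$ differs from it by at most $2\eta/(\delta^2+u^2)$. We multiply this difference by $\ee^{-\sigma\lambda}/2\pi i$, integrate along the line and close the contour to the right. This shows that $\Theta_W\ee^{-\sigma H_+}$ differs from its free value by at most $(\eta/\delta)\ee^{-\sigma W}$. The same argument for $H_-$ on the line ${\rm Re}\,\lambda=\delta$ shows that $\Theta_{vac}$ is within $1/2$ of its free value, and so has rank one. Both projections are analytic in $g$, and
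\begin{equation}
\|\Theta_W\ee^{-\sigma H_+}\|\le\tfrac32\ee^{-\sigma W}\quad(\sigma\ge0),\qquad\|\Theta_{vac}\|\le\tfrac32 .\label{proj}
\end{equation}

At $t=\pm T$ the spaces $X_\pm$ are orthogonal for all $\sigma$, and $\Omega(\sigma)=\ee^{\sigma E_\pm}\Omega(0)$. Let $\Psi_0$ be the normalized vacuum of $H_-$. Its eigenvalue obeys $|\lambda_0|\le\eta$. We can write $\Psi_0=J\Xi_0$, where $\Xi_0$ is the atom $\ee^{\tau(E_-+\lambda_0)}\Psi_0$ at $\sigma=\tau$ and $\tn{\Xi_0}\le\ee^{\eta\tau}$. We start Eq.~(\ref{phi}) from $\varphi(-T)=\rho[\Xi_0]$. Equation (\ref{red}) then gives $\|\Psi_0-\Psi(-T)\|\le3\ee^{-K_0}$ and $\tn{\varphi(t)}\le(1+2\eta\tau)\ee^{1+\eta\tau}\le3$. The real time evolution has norm at most $\ee^{2\eta T}\le2$, and integrating Eq.~(\ref{err}) yields
\begin{equation}
\|U(T,-T)\Psi_0-\Psi(T)\|\le2(3+30BT)\,\ee^{-K_0}\le61BT\,\ee^{-K_0}.
\end{equation}
At the final time $\Psi(T)=\int\ee^{-\sigma H_+}\,\Omega(T,0)\otimes\varphi(T,d\sigma)$. Since $\sigma W+K(\sigma)\ge S(W)/2$ for every $\sigma$, Eq.~(\ref{proj}) gives $\|\Theta_W\Psi(T)\|\le\frac92\ee^{-S(W)/2}$. Collecting these estimates,
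\begin{equation}
\|{\cal A}(g)\|\le\tfrac32\left(\tfrac92+\tfrac32\cdot61BT\right)\ee^{-S(W)/2}\le9C\,\ee^{-S(W)/2}
\end{equation}
on the disc $|g|\le1/M$. Cauchy's inequality gives $\|{\cal A}_j\|\le9CM^j\ee^{-S(W)/2}$. Since $e<1$ and $M\ge2$, we conclude that under assumptions (i)--(iv), for every order $n$,
\begin{equation}
{\cal P}_n(W)\le(18\,CM^n)^2\,\ee^{-S(W)} .\label{main}
\end{equation}

It remains to choose $\delta$. We use Eq.~(\ref{kappa}), assume $mL\ge2$, and consider a nominal threshold $W_0=2mw$ with $m\epsilon^{3/4}<W_0\le2m$. The free levels below $2m$ are sums of at most $n$ photon energies, each equal to $2\pi/L$ times the square root of an integer. There are at most $[1+(mL/\pi)^2]^n\le(mL)^{2n}$ of them. The interval $(W_0-m\epsilon^{3/4},W_0)$ therefore contains an admissible $W$ with $\delta=m\epsilon^{3/4}/[4(mL)^{2n}]$. This $W$ counts every state with energy $W_0$ or more, and $S(W)\ge S(W_0)-2\epsilon^{-1/4}$. With Eq.~(\ref{Sw}) we arrive at
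\begin{equation}
{\cal P}_n\le(18\,CM^n)^2\exp\left\{-\frac{2\E_c}{\E}\left[\arcsin w+w\sqrt{1-w^2}\right]+11\left(\frac{\E_c}{\E}\right)^{1/4}\right\}.\label{yield}
\end{equation}
At fixed $n$ the prefactor is bounded by a polynomial in $v$, $\sup\|h\|/m$, $d$, $mL$, $mT$ and $\E_c/\E$. For two 511 keV photons we have $w=1$, and the leading term of the exponent is $-\pi\E_c/\E$. Equation (\ref{sauter}) shows that this term is optimal, because ${\cal P}_0\ge f_0$.

The proof also locates the transient pairs of the quantum Vlasov equation. They measure the difference between $\Omega(t,0)$ and the instantaneous ground state of $\hat h(t)$. They belong to the reference state, which returns to the vacuum with the field, and they cannot be assigned the annihilation rate of free particles.

\section{Photometric estimates}
We now apply Eq.~(\ref{yield}) to the two lasers of Ref.~\cite{gregori}. To allow for constructive interference of two beams, we let the electric field reach twice the value $\E_0$ listed there. We assume that the potential ${\bf a}_L$ of the beams is smaller than $10^3m$ and contains no frequencies above $\omega_{max}=3$ eV. The crossing angle, polarization and focal profile are arbitrary.

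A bounded, band limited function grows by at most $\ee^{\omega_{max}\sigma}$ away from the real axis. For the values of $\epsilon$ in Table~\ref{t1}, this factor is below 1.03 for Gemini and 1.02 for Vulcan throughout the strip. A sharp band limit is not essential, since only the size of the field up to $\sigma=\tau$ matters and $1/\tau$ exceeds 100 eV. We switch the field on and off by taking
\[
{\bf a}=\chi(t)\,\ee^{-(t+i\sigma)^2/t_0^2}\,{\bf a}_L(t+i\sigma,{\bf x}),\qquad t_0=1\ {\rm ms},\quad T=1\ {\rm s},
\]
where $\chi$ falls smoothly from 1 at $|t|=T/2$ to 0 at $|t|=T$. This has a negligible effect on a subpicosecond pulse, and (i)--(iii) hold with the tabulated $\epsilon$. Analyticity fails only where the Gaussian is below $\exp(-2\times10^5)$. Since $K_0<7200$, the condition on $\theta$ in (iv) holds by a wide margin.

We take $L=1$ m and set $p_{max}$ equal to the Planck mass, far above the momenta $k\sim m$ of the transient pairs. Then $d\le4\times10^{103}$, $q\le4\times10^{23}$ and $C\le10^{153}$. Summing over modes bounds the size $|\cdot|$ of the current coupling by $\sqrt n\,d^2/L$ and that of the Coulomb term by $d^3/L$. We use $v=10^{208}$, which covers both and also admits counterterms of the size given by power counting. For $n\le4$ we have $2m/\delta\le10^{153}$, so $M\le10^{409}$ and the prefactor is at most $10^{309+818n}$.

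\begin{table}
\caption{Upper bounds per shot from Eq.~(\ref{yield}), compared with the $\gamma\gamma$ yields listed in Ref.~\cite{gregori}. The thresholds refer to the total energy released. The order $n=2$ is that of two-photon annihilation, and $n=4$ includes its first radiative correction.}
\vspace{3mm}
\begin{center}
\begin{tabular}{|l|c|c|}
\hline
 & {\bf Astra Gemini} & {\bf Vulcan PW}\\
\hline
$\E_0$ (V/m) & $1.4\times10^{14}$ & $1.9\times10^{14}$\\
$\epsilon=\E/\E_c$ & $2.2\times10^{-4}$ & $3.0\times10^{-4}$\\
$S$ at 1022 keV & $>14189$ & $>10388$\\
$S$ at 511 keV & $>8606$ & $>6293$\\
\hline
$N^{\gamma\gamma}$ of Ref.~\cite{gregori} & 0.63 & 0.21\\
${\cal P}_2$ at 1022 keV & $<10^{-4200}$ & $<10^{-2500}$\\
${\cal P}_4$ at 1022 keV & $<10^{-2500}$ & $<10^{-900}$\\
${\cal P}_2$ at 511 keV & $<10^{-1700}$ & $<10^{-700}$\\
\hline
\end{tabular}
\end{center}
\label{t1}
\end{table}

At $n=2$ there is at most one photon pair, so the number of coincidences obeys $N^{\gamma\gamma}\le{\cal P}_2$. Table~\ref{t1} thus excludes the proposed signal at the order at which it was estimated. Reference \cite{gregori} allowed for a broad annihilation line, and the last row shows that halving the total energy does not restore the signal. The bound does not restrict optical photons, for which $W\tau\ll1$, and is consistent with the predicted optical emission from the vacuum \cite{karbstein}. Nor does it restrict radiation from residual gas, since the initial state is then not the vacuum.

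\section{Conclusions}
We have proved an explicit bound on the production of pairs and gamma rays by subcritical laser fields of arbitrary spatial form. At each order of regularized QED, releasing the energy $2m$ costs at least the Schwinger exponent of the peak electric field, and the constant $\pi$ in that exponent is optimal. For the Astra Gemini parameters, the estimate of 0.6 coincidences per shot is replaced by an upper bound of $10^{-4200}$.

The result holds order by order, and we have not summed the perturbation series. Its prefactor grows as a power of the cutoff and of the box size, and only the residual occupation bound (\ref{resid}) is uniform in both. We have not shown that the exponent is attained below the threshold $2m$, or by the two-photon channel alone. Within this framework, a gamma ray signal from the vacuum requires either a stronger field or Fourier components far above the optical range, as in the rapid switch-off discussed in Ref.~\cite{ilderton}.

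\end{document}
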